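\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,esint,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\m}{\bs{m}}
\newcommand{\n}{\bs{n}}
\newcommand{\p}{\bs{p}}
\newcommand{\q}{\bs{q}}
\newcommand{\vv}{\bs{v}}
\newcommand{\w}{\bs{w}}
\newcommand{\ad}{\bs{a}}
\newcommand{\M}{\bs{M}}
\newcommand{\jj}{\bs{j}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Es}{\mathcal{E}_{\mathrm s}}
\newcommand{\Ez}{\mathcal{E}_0}
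\newcommand{\Ha}{\mathcal{H}^2}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Micromagnetics of thin shells]{Micromagnetics of thin shells: rough surfaces and higher order asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the thin shell theorem of Di Fratta, Muratov, Rybakov and Slastikov, which identifies the $\Gamma$-limit of the micromagnetic energy around a closed $C^2$ surface. For a compact rectifiable set, we show that the stray field energy reduces to the local shape anisotropy if and only if the Minkowski content of the set equals its area. Adding an upper density bound, we obtain the full $\Gamma$-limit, which allows for Lipschitz surfaces, boundaries and junctions. For closed $C^{1,1}$ surfaces, we find the next two terms of the energy and prove that the resulting surface functional gives the minimal energy up to an error $o(\eps^2)$, where $2\eps$ is the thickness. No uniqueness or nondegeneracy of minimizers is assumed. We also remove the decay hypothesis from the underlying variational principles.

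\vspace{8pt}
\noindent\textbf{Keywords.} Micromagnetics, stray field, thin shells, rectifiable sets, $\Gamma$-convergence, asymptotic expansion
\end{abstract}

\maketitle

\section{Introduction}

The shape of a small ferromagnet has a strong influence on the magnetization patterns it can support. Bending a film, for example, produces anisotropic and chiral effects which the flat film does not have \cite{streubel,sheka}. Such effects are described by the micromagnetic theory \cite{brown,hubert}. For a soft material occupying a bounded open set $\Omega\subset\R^3$ in zero applied field, the ground states are the minimizers of the dimensionless energy
\begin{equation}\label{energy}
\frac12\int_\Omega|\nabla\m|^2+\Es(\m\chi_\Omega),\qquad \m\in H^1(\Omega;\Sp).
\end{equation}
The first term is the exchange energy. The second is the stray field energy, defined for $\m\in L^2(\R^3;\R^3)$ by
\begin{equation}\label{Es}
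\Es(\m):=\frac12\int_{\R^3}|\nabla u_{\m}|^2,\qquad \Delta u_{\m}=\divv\m\quad\text{in }\R^3 .
\end{equation}

Di Fratta, Muratov, Rybakov and Slastikov \cite[Theorem 2]{DMRS} characterized $\Es$ as a maximum over scalar potentials and as a minimum over vector potentials. They used these principles to study the shells
\[
\Omega_\eps:=\{x\in\R^3:\dist(x,S)<\eps\}
\]
around a closed $C^2$ surface $S$ with unit normal $\n$. Let $\G_\eps$ be the energy \eqref{energy} of $\Omega_\eps$ divided by $\eps$. According to \cite[Theorem 3]{DMRS}, the family $\G_\eps$ is equi-coercive and $\Gamma$-converges as $\eps\to0$ to
\begin{equation}\label{F0intro}
\F_0(\m)=\int_S|\nabla_S\m|^2+\int_S(\m\cdot\n)^2 .
\end{equation}
In particular, $\min\G_\eps=\min\F_0+o(1)$. The proof works in tubular coordinates, so it excludes edges, corners and junctions. It gives no rate of convergence, and it does not say which minimizers of $\F_0$ are limits of three-dimensional ground states.

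In this paper we address these three points. Our first result removes the smoothness of $S$. For a compact rectifiable set of finite area, we prove that the rescaled stray field energy converges to the last term in \eqref{F0intro} \emph{if and only if}
\begin{equation}\label{minkintro}
\lim_{\eps\to0}\frac{|\Omega_\eps|}{2\eps}=\Ha(S)
\end{equation}
(Theorem \ref{thm:stray}). If in addition $\Ha(S\cap B_r(x))\leqslant\Lambda r^2$ for all balls, then $\G_\eps$ $\Gamma$-converges to $\F_0$, with the Dirichlet integral understood in the relaxed sense (Theorem \ref{thm:rough}). For every finite union of bi-Lipschitz patches these hypotheses hold and minimizers converge. This covers polyhedra, cones, M\"obius bands and sheets meeting along junctions.

Our second result goes two orders beyond \eqref{F0intro}, under a weaker assumption than that of \cite{DMRS}. For every closed surface of class $C^{1,1}$ we prove that
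\begin{equation}\label{expintro}
\min_{H^1(\Omega_\eps;\Sp)}\G_\eps=\min_{H^1(S;\Sp)}\big(\F_0+\eps\F_1+\eps^2\F_2\big)+o(\eps^2)
\end{equation}
(Theorem \ref{thm:exp}). Both corrections are explicit, see \eqref{F1} and \eqref{F2}. The functional $\F_1$ is a nonlocal interaction of charges, currents and dipoles on $S$, while $\F_2$ is local and involves the principal curvatures. Formula \eqref{expintro} follows from a lower bound valid for all magnetizations in $\Omega_\eps$. The same bound shows that ground states are independent of the normal variable up to $o(\eps)$ in the rescaled $H^1$ norm, and that their limits minimize $\F_1$ among the minimizers of $\F_0$. Consequently $\min\G_\eps-\min\F_0=O(\eps)$, and we show that this rate is attained on small spheres.

Along the way we observe that the unconstrained minimization principle of \cite[Theorem 2]{DMRS} holds for all $\m\in L^2(\R^3;\R^3)$, and we give the exact condition for the square integrability of the potentials (Theorem \ref{thm:var}). This part is an elementary consequence of the Helmholtz decomposition.

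The limit \eqref{F0intro} goes back to Gioia and James \cite{gioia} for flat films. Curved films were treated in \cite{carbou,difratta16,DMRS,difratta20}, always for surfaces with a tubular neighborhood, and particular junctions of flat films in \cite{GH}. The relaxed Dirichlet energy that we use is due to Bouchitt\'e, Buttazzo and Seppecher \cite{BBS}; for its relation to fattened structures in homogenization, see \cite{BF1,BF2}. For flat films, the stray field beyond the leading order is accessible through the Fourier transform and has been studied in many regimes, see, e.g., \cite{DKMO,KS,KMN}. For curved shells, the work closest to \eqref{expintro} is that of Sheka et al.\ \cite{sheka}. They identify nonlocal curvature effects of relative order $\eps$ at a formal level, assuming that the magnetization is constant across the thickness. We are not aware of an earlier rigorous expansion of the minimal energy of general curved shells. Our statements are in the spirit of the asymptotic developments of \cite{AB,BT}.

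Two arguments carry most of the weight. For rough sets, we replace averages along normal segments by averages over thin spherical layers. By Archimedes' theorem on the area of spherical zones, these give the sharp constant whatever the direction of the normal. For the expansion, the difficulty is that the average of $\m$ across the thickness is not $\Sp$-valued. We compare $\m$ instead with the solution of a penalized problem on $S$, for which a uniform stability inequality is available.

Section \ref{s:setup} contains the assumptions on $S$ and the facts about Sobolev spaces on $S$ that we need. Section \ref{s:mag} deals with the stray field energy and contains Theorems \ref{thm:var} and \ref{thm:stray}. Theorem \ref{thm:rough} is proved in section \ref{s:rough}, and Theorem \ref{thm:exp} in section \ref{s:exp}.

\section{Mathematical setup}\label{s:setup}

For a compact set $S\subset\R^3$ we introduce the measures
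\[
\mu:=\Ha|_S,\qquad \mu_\eps:=\frac1{2\eps}\,\mathcal L^3|_{\Omega_\eps},
\]
and we consider the following conditions.
\begin{enumerate}
\item[(S1)] $0<\Ha(S)<\infty$, and $S$ is covered, up to an $\Ha$-null set, by countably many embedded $C^1$ surfaces.
\item[(S2)] $\mu_\eps(\R^3)\to\mu(\R^3)$ as $\eps\to0$, that is, \eqref{minkintro} holds.
\item[(S3)] There is $\Lambda>0$ such that $\mu(B_r(x))\leqslant\Lambda r^2$ for all $x\in\R^3$ and $r>0$.
\end{enumerate}
Condition (S1) is assumed throughout. It provides an approximate unit normal $\n$, defined $\mu$-a.e.\ up to sign. For $\vv\in C^1(\R^3;\R^3)$ we set $\nabla_S\vv:=\nabla\vv\,(I-\n\otimes\n)$. Condition (S2) holds if $S$ is a Lipschitz image of a compact subset of $\R^2$ \cite[3.2.39]{federer}. It also holds if $\mu(B_r(x))\geqslant cr^2$ for some $c>0$ and all $x\in S$, $r<1$ \cite[Theorem 2.104]{AFP}.

We first isolate a large regular part of $S$.

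\begin{lemma}\label{lem:piece}
For every $\delta\in(0,\frac12)$ there are a compact set $K\subset S$, a bounded open set $U\supset K$ and $f\in C^1(U)$ such that $K\subset\Sigma:=\{f=0\}$ and
\[
1-\delta<|\nabla f|<1\ \text{ in }U,\qquad \mu(S\setminus K)<\delta,\qquad \Ha(\Sigma\setminus K)<\delta .
\]
Moreover, $\bs\nu:=\nabla f/|\nabla f|$ equals $\pm\n$ $\mu$-a.e.\ on $K$.
\end{lemma}

\begin{proof}
Locally, a $C^1$ surface is the zero set of a $C^1$ function whose gradient has length in $(1-\delta,1)$. Hence countably many such zero sets $\{f_i=0\}$ cover $\mu$-almost all of $S$. By inner regularity, there are finitely many disjoint compact sets $K_i\subset S\cap\{f_i=0\}$ whose union $K$ satisfies $\mu(S\setminus K)<\delta$. Put $f:=f_i$ on disjoint neighborhoods $U_i$ of $K_i$. If these are small enough, then $\Ha(\Sigma\setminus K)<\delta$. The last claim is the locality of approximate tangent planes.
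\end{proof}

For each $\delta\in(0,\frac12)$ we fix a smooth radial function $\phi\geqslant0$ with unit integral and compact support in $\{1-\delta<|z|<1\}$. We write $\phi_\eps:=\eps^{-3}\phi(\cdot/\eps)$ and $K_\eps:=\{\dist(\cdot,K)<\eps\}$, and we identify absolutely continuous measures with their densities.

\begin{lemma}\label{lem:arch}
Let $K\subset S$ be any compact subset of an embedded $C^1$ surface $\Sigma$. Then, for all small $\eps$,
\begin{equation}\label{arch}
\phi_\eps*(\mu|_K)\leqslant\frac{1+2\delta}{2\eps}\,\chi_{K_\eps},\qquad\text{and hence}\qquad \frac{|K_\eps|}{2\eps}\geqslant\frac{\mu(K)}{1+2\delta}.
\end{equation}
If {\rm(S2)} holds, then $\mu_\eps\overset{*}{\rightharpoonup}\mu$ and, with $C$ depending only on $\Ha(S)$,
\begin{equation}\label{TV}
\limsup_{\eps\to0}\,|\mu_\eps-\phi_\eps*\mu|(\R^3)\leqslant C\delta .
\end{equation}
\end{lemma}

\begin{proof}
For a plane $\Pi$ at distance $t$ from the origin,
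\[
\int_\Pi\phi\dd\Ha=2\pi\int_t^\infty\phi(r)\,r\dd r\leqslant\frac{2\pi}{1-\delta}\int_0^\infty\phi(r)\,r^2\dd r=\frac1{2(1-\delta)}<\frac{1+2\delta}2 .
\]
The function $\phi_\eps*(\mu|_K)$ vanishes outside $K_\eps$. At a point $x+\eps z$ with $x\in K$ and $|z|<1$, it is at most $\eps^{-1}\int_{(\Sigma-x)/\eps}\phi(z-y)\dd\Ha(y)$. In $B_2(0)$, the surface $(\Sigma-x)/\eps$ is a graph over $T_x\Sigma$ whose $C^1$ norm tends to zero uniformly in $x\in K$. This proves the first inequality in \eqref{arch}, and the second follows by integration.

Now assume (S2) and take $K$ from Lemma \ref{lem:piece}. The measure $(1+2\delta)^{-1}\phi_\eps*(\mu|_K)$ lies below both $\mu_\eps$ and $\phi_\eps*\mu$, and its mass is at least $\Ha(S)-C\delta$. The masses of these two measures tend to $\Ha(S)$, which gives \eqref{TV}. Since $\phi_\eps*\mu\overset{*}{\rightharpoonup}\mu$ and $\delta$ is arbitrary, $\mu_\eps\overset{*}{\rightharpoonup}\mu$.
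\end{proof}

Following \cite{BBS}, we define the Dirichlet energy of $\m\in L^2(\mu;\R^3)$ by relaxation:
\begin{equation}\label{E0}
\Ez(\m):=\inf\Big\{\liminf_{j\to\infty}\int|\nabla\vv_j|^2\dd\mu\;:\;\vv_j\in C^1(\R^3;\R^3),\ \vv_j\to\m\text{ in }L^2(\mu)\Big\}.
\end{equation}
This functional is lower semicontinuous in $L^2(\mu)$. We denote its domain by $H^1(S;\R^3)$, with squared norm $\|\m\|^2_{L^2(\mu)}+\Ez(\m)$, and we write $H^1(S;\Sp)$ for the subset of unit vector fields. By Mazur's lemma,
\begin{equation}\label{mazur}
\vv_j\in C^1,\quad\vv_j\to\m\ \text{ and }\ \nabla\vv_j\rightharpoonup Z\ \text{ in }L^2(\mu)\qquad\Longrightarrow\qquad\Ez(\m)\leqslant\int|Z|^2\dd\mu .
\end{equation}
By a \emph{patch} we mean a bi-Lipschitz image of $[0,1]^2$ in $\R^3$.

\begin{proposition}\label{prop:H1}
The energy $\Ez$ has the following properties.
\begin{enumerate}[(i)]
\item It does not change if $\nabla\vv_j$ is replaced by $\nabla_S\vv_j$ in \eqref{E0}.
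\item If $S$ is a finite union of patches, then {\rm(S1)--(S3)} hold, $H^1(S;\R^3)$ embeds compactly in $L^2(\mu;\R^3)$, and on this space $\Ez(\m)=\int_S|\nabla_S\m|^2$, the gradient being computed patch by patch. If $S$ is a compact Lipschitz surface, with or without boundary, then $H^1(S;\R^3)$ is the usual Sobolev space.
\item For every $\m\in H^1(S;\Sp)$ there are $\Sp$-valued maps $\w_j$, each of class $C^1$ in a neighborhood of $S$, such that $\w_j\to\m$ in $L^2(\mu)$ and $\limsup_j\int|\nabla\w_j|^2\dd\mu\leqslant\Ez(\m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By lower semicontinuity, it suffices to show that $\Ez(\vv)\leqslant\int|\nabla_S\vv|^2\dd\mu$ for $\vv\in C^1_c(\R^3;\R^3)$. Take $K,U,f$ from Lemma \ref{lem:piece}. Choose $\bs\psi\in C_c^\infty(U;\R^3)$ with $|\bs\psi|\leqslant C$ and $\big|\bs\psi-|\nabla f|^{-1}\partial_{\bs\nu}\vv\big|\leqslant\delta$ on $K$, where $C$ is independent of $\delta$. The maps $\vv_j:=\vv-j^{-1}\sin(jf)\bs\psi$ converge uniformly to $\vv$. They satisfy $|\nabla\vv_j-\nabla_S\vv|\leqslant\delta$ a.e.\ on $K$, and $|\nabla\vv_j|\leqslant C$ everywhere for large $j$. Thus $\Ez(\vv)\leqslant\int|\nabla_S\vv|^2\dd\mu+C\delta$.

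(ii) Conditions (S1) and (S3) hold for each patch, hence for $S$, and (S2) follows from \cite[3.2.39]{federer}. On each patch, $\int|\nabla_S\vv|^2$ is comparable to the Dirichlet integral of the pull-back of $\vv$ to the square. By (i), $H^1(S;\R^3)$ is therefore the closure of $C^1(\R^3;\R^3)$ in the patchwise $H^1$ norm, and $\Ez$ is the Dirichlet integral. Compactness follows from Rellich's theorem. On a Lipschitz surface, Lipschitz maps are dense in the usual Sobolev space. They belong to our space, as one sees by extending them to $\R^3$ and mollifying.

(iii) We use the averaged projection of Hardt, Kinderlehrer and Lin \cite{HKL}. Choose $\vv_j\in C^1$ with $\vv_j\to\m$ in $L^2(\mu)$ and a.e., $\int|\nabla\vv_j|^2\dd\mu\to\Ez(\m)$ and $\nabla\vv_j\rightharpoonup Z$. By \eqref{mazur}, $\int|Z|^2\dd\mu=\Ez(\m)$ and the gradients converge strongly. The compact set $\vv_j(S)$ is Lebesgue null. For $b\notin\vv_j(S)$, the map $\w_{j,b}:=(\vv_j-b)/|\vv_j-b|$ is $C^1$ near $S$, and
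\[
|\nabla\w_{j,b}|\leqslant\frac{|\nabla\vv_j|}{|\vv_j-b|},\qquad|\w_{j,b}-\m|\leqslant2|\vv_j-\m|+2|b| .
\]
The function $g(z):=\fint_{B_\delta(0)}|z-b|^{-2}\dd b$ is bounded and continuous, and $g\leqslant(1-\delta)^{-2}$ on $\Sp$. We can choose $b_j\in B_\delta(0)\setminus\vv_j(S)$ so that
\[
\int|\nabla\w_{j,b_j}|^2\dd\mu\leqslant\int g(\vv_j)|\nabla\vv_j|^2\dd\mu\longrightarrow\int g(\m)|Z|^2\dd\mu\leqslant\frac{\Ez(\m)}{(1-\delta)^2}.
\]
A diagonal argument as $\delta\to0$ finishes the proof.
\end{proof}

\section{Magnetostatics}\label{s:mag}

Let $\mathring H^1(\R^3):=\{u\in L^6(\R^3):\nabla u\in L^2\}$, and let $\PP$ be the orthogonal projection of $L^2(\R^3;\R^3)$ onto $\nabla\mathring H^1(\R^3)$. We write $\|\cdot\|_2$ for the norm of $L^2(\R^3)$. In \eqref{Es} we take $u_{\m}\in\mathring H^1(\R^3)$, so that $\nabla u_{\m}=\PP\m$ and $\Es(\m)=\frac12\|\PP\m\|_2^2$. As in \cite{DMRS}, we set
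\[
\mathcal W(\m,u):=\int_{\R^3}\Big(\m\cdot\nabla u-\frac12|\nabla u|^2\Big),\qquad
\mathcal V(\m,\ad):=\int_{\R^3}\Big(\frac12|\nabla\ad|^2+\frac12|\m|^2-\m\cdot\curl\ad\Big).
\]
For a scalar or vector function $f\in L^2(\R^3)$ with compact support, we denote its Coulomb energy by
\[
\mathcal I(f):=\int_{\R^3}\int_{\R^3}\frac{f(x)\cdot f(y)}{4\pi|x-y|}\dd x\dd y=\int_{\R^3}\frac{|\hat f(k)|^2}{|k|^2}\dd k,
\]
where $\hat f$ is the unitary Fourier transform.

In \cite[Theorem 2]{DMRS}, the minimization principle for $\mathcal V$ and the square integrability of the potentials are obtained when $(1+|x|^2)^{1/2}\m\in L^2$. Parts (i) and (ii) below give their sharp form. Part (iii) is the starting point of section \ref{s:exp}.

\begin{theorem}\label{thm:var}
Let $\m\in L^2(\R^3;\R^3)$.
\begin{enumerate}[(i)]
\item There is a divergence-free $\ad_{\m}\in\mathring H^1(\R^3;\R^3)$ with $\m=\nabla u_{\m}+\curl\ad_{\m}$. For all $u\in\mathring H^1(\R^3)$ and $\ad\in\mathring H^1(\R^3;\R^3)$,
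\[
\mathcal W(\m,u)+\tfrac12\|\nabla(u-u_{\m})\|_2^2=\Es(\m)=\mathcal V(\m,\ad)-\tfrac12\|\nabla(\ad-\ad_{\m})\|_2^2 .
\]
In particular, $\Es(\m)=\max\mathcal W(\m,\cdot)=\min\mathcal V(\m,\cdot)$, with unique optimizers.
\item The potentials $u_{\m}$ and $\ad_{\m}$ are both in $L^2$ if and only if $|k|^{-1}\hat{\m}\in L^2$.
\item Let $\m=\M_1+\M_2$, where $\M_1,\M_2\in L^2$ have compact support and $\curl\M_1,\ \divv\M_2\in L^2$. Then $u_{\M_2}=-(4\pi|x|)^{-1}*\divv\M_2$, and
\begin{gather}
2\Es(\m)=\|\M_1\|_2^2-\mathcal I(\curl\M_1)+\mathcal I(\divv\M_2)+2\int_{\R^3}\M_1\cdot\nabla u_{\M_2},\label{split}\\
\|\PP\m-\M_1\|_2^2=\mathcal I(\curl\M_1)+\mathcal I(\divv\M_2).\label{split2}
\end{gather}
\end{enumerate}
\end{theorem}

\begin{proof}
The Fourier transform maps $\mathring H^1(\R^3)$ onto $L^2(|k|^2\dd k)$. We have $\hat u_{\m}=-ik\cdot\hat{\m}/|k|^2$, and we define $\hat{\ad}_{\m}:=ik\times\hat{\m}/|k|^2$. This gives the decomposition in (i). It also gives $|\hat u_{\m}|^2+|\hat{\ad}_{\m}|^2=|\hat{\m}|^2/|k|^2$, which proves (ii). By Plancherel's theorem,
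\[
\int\m\cdot\nabla u=\int\nabla u_{\m}\cdot\nabla u,\quad\int\m\cdot\curl\ad=\int\nabla\ad_{\m}:\nabla\ad,\quad\|\m\|_2^2=\|\nabla u_{\m}\|_2^2+\|\nabla\ad_{\m}\|_2^2,
\]
and (i) follows by completing squares. In the same way, $\|(I-\PP)\M_1\|_2^2=\mathcal I(\curl\M_1)$ and $\|\PP\M_2\|_2^2=\mathcal I(\divv\M_2)$. Expanding $\|\PP\M_1+\PP\M_2\|_2^2$ yields \eqref{split}. Identity \eqref{split2} holds because $\PP\m-\M_1=\PP\M_2-(I-\PP)\M_1$ is an orthogonal decomposition.
\end{proof}

We turn to thin shells. The rescaled stray field energy is the quadratic form
\begin{equation}\label{Qbound}
\Q_\eps(\m):=\frac1\eps\Es(\m\chi_{\Omega_\eps}),\qquad\text{which satisfies}\quad0\leqslant\Q_\eps(\m)\leqslant\int|\m|^2\dd\mu_\eps .
\end{equation}

\begin{theorem}\label{thm:stray}
Let $S$ satisfy {\rm(S1)}. Then
\begin{equation}\label{straylim}
\lim_{\eps\to0}\Q_\eps(\w)=\int_S(\w\cdot\n)^2\qquad\text{for every }\w\in C(\R^3;\R^3)
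\end{equation}
if and only if {\rm(S2)} holds.
\end{theorem}

\begin{proof}
\textbf{Step 1. Necessity.} For the constant fields $\bs e_1,\bs e_2,\bs e_3$ we have
\begin{equation}\label{trace}
\sum_{i=1}^3\Q_\eps(\bs e_i)=\frac1{2\eps}\sum_{i=1}^3\int_{\R^3}\frac{k_i^2}{|k|^2}|\hat\chi_{\Omega_\eps}|^2\dd k=\frac{|\Omega_\eps|}{2\eps},
\end{equation}
whereas $\sum_i\int_S(\bs e_i\cdot\n)^2=\Ha(S)$. Thus \eqref{straylim} implies (S2).

\medskip\noindent
\textbf{Step 2. A layer between level sets.} Take $K,U,f,\Sigma$ from Lemma \ref{lem:piece} and let $A_\eps:=\{x\in U:|f(x)|<\eps\}$. Using $f$ as a local coordinate, we see that
\begin{equation}\label{coarea}
\frac1{2\eps}\int_{A_\eps}h\longrightarrow\int_\Sigma\frac h{|\nabla f|}\qquad\text{for all }h\in C_c(U).
\end{equation}
We claim that
\begin{equation}\label{layer}
\frac1{2\eps}\|\PP(\bs g\chi_{A_\eps})\|_2^2\longrightarrow\int_\Sigma\frac{(\bs g\cdot\bs\nu)^2}{|\nabla f|}\qquad\text{for all }\bs g\in C_c(U;\R^3).
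\end{equation}
Every such field has the form $\bs g=\varphi\nabla f+\nabla f\times\bs\psi$ with $\varphi,\bs\psi\in C_c(U)$. Since $\|\PP\|\leqslant1$, uniform approximation and \eqref{coarea} allow us to assume that $\varphi$ and $\bs\psi$ are smooth. We use a variant of the test potentials of \cite[section 4]{DMRS}. Let $f_\eps:=\max\{-\eps,\min\{f,\eps\}\}$. Then, in $L^2(\R^3)$,
\[
\nabla(f_\eps\varphi)=\chi_{A_\eps}\varphi\nabla f+O(\eps),\qquad\curl(f_\eps\bs\psi)=\chi_{A_\eps}\nabla f\times\bs\psi+O(\eps).
\]
The projection $\PP$ fixes gradients and annihilates curls. Hence $\PP(\bs g\chi_{A_\eps})=\chi_{A_\eps}(\bs g\cdot\bs\nu)\bs\nu+O(\eps)$, and \eqref{layer} follows from \eqref{coarea}.

\medskip\noindent
\textbf{Step 3. Sufficiency.} Assume (S2) and, without loss of generality, $|\w|\leqslant1$. Let $\zeta\in C_c(U;[0,1])$ be equal to $1$ near $K$. Since $|\nabla f|<1$, we have $K_\eps\subset A_\eps\cap\Omega_\eps\cap\{\zeta=1\}$ for small $\eps$. Therefore, by (S2), \eqref{coarea} and \eqref{arch},
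\begin{align*}
\limsup_{\eps\to0}\frac1{2\eps}\|\w\chi_{\Omega_\eps}-\zeta\w\chi_{A_\eps}\|_2^2&\leqslant\limsup_{\eps\to0}\frac1{2\eps}\Big(|\Omega_\eps|+\int_{A_\eps}\zeta^2-2|K_\eps|\Big)\\
&\leqslant\Ha(S)+\frac{\mu(K)+\delta}{1-\delta}-\frac{2\mu(K)}{1+2\delta}\leqslant C\delta .
\end{align*}
For $\bs g=\zeta\w$, the limit in \eqref{layer} differs from $\int_S(\w\cdot\n)^2$ by at most $C\delta$. Using $\|\PP\|\leqslant1$ again, we get
\[
\limsup_{\eps\to0}\big|\Q_\eps(\w)^{1/2}-\|\w\cdot\n\|_{L^2(\mu)}\big|\leqslant C\sqrt\delta .
\]
Here $C$ depends only on $\Ha(S)$, so we may let $\delta\to0$.
\end{proof}

\section{Micromagnetics of rough thin shells}\label{s:rough}

In the above notation, the energy of the shell and its expected limit are
\[
\G_\eps(\m)=\int|\nabla\m|^2\dd\mu_\eps+\Q_\eps(\m),\qquad\F_0(\m):=\Ez(\m)+\int_S(\m\cdot\n)^2 ,
\]
defined on $H^1(\Omega_\eps;\Sp)$ and $L^2(\mu;\Sp)$, respectively. Minimizers of $\G_\eps$ exist by the direct method. No regularity of $\partial\Omega_\eps$ is needed for this, because for unit vector fields local $L^2$ convergence implies convergence in $L^2(\Omega_\eps)$.

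Given $\m_\eps\in H^1(\Omega_\eps;\Sp)$ and $\m\in L^2(\mu;\Sp)$, we write $\m_\eps\to\m$ if $\m_\eps\mu_\eps\overset{*}{\rightharpoonup}\m\mu$ as measures. Under (S2) this is a strong convergence: since $|\m_\eps|=|\m|=1$ and $\mu_\eps\overset{*}{\rightharpoonup}\mu$, expanding the square gives
\begin{equation}\label{strong}
\int|\m_\eps-\w|^2\dd\mu_\eps\longrightarrow\int|\m-\w|^2\dd\mu\qquad\text{for all }\w\in C(\R^3;\R^3).
\end{equation}

\begin{theorem}\label{thm:rough}
Let $S$ satisfy {\rm(S1)--(S3)}. Then $\G_\eps$ $\Gamma$-converges to $\F_0$, that is:
\begin{enumerate}[(i)]
\item If $\m_\eps\to\m$, then $\liminf_{\eps\to0}\G_\eps(\m_\eps)\geqslant\F_0(\m)$.
\item For every $\m\in H^1(S;\Sp)$ there are $\m_\eps\to\m$ with $\G_\eps(\m_\eps)\to\F_0(\m)$.
\end{enumerate}
Suppose also that $H^1(S;\R^3)$ embeds compactly in $L^2(\mu;\R^3)$. Then:
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
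\item Every sequence with $\eps\to0$ and $\G_\eps(\m_\eps)\leqslant C$ has a subsequence converging to some $\m\in H^1(S;\Sp)$. If the $\m_\eps$ are minimizers, then $\m$ minimizes $\F_0$, and along this subsequence $\int|\nabla\m_\eps|^2\dd\mu_\eps\to\Ez(\m)$. Moreover, $\min\G_\eps\to\min\F_0$.
\end{enumerate}
All the hypotheses are satisfied when $S$ is a finite union of patches.
\end{theorem}

\begin{proof}
The last assertion is Proposition \ref{prop:H1}(ii). We note first that
\begin{equation}\label{Qcont}
\m_\eps\to\m\qquad\Longrightarrow\qquad\Q_\eps(\m_\eps)\to\int_S(\m\cdot\n)^2 .
\end{equation}
Indeed, by \eqref{Qbound} we have $|\Q_\eps(\m_\eps)^{1/2}-\Q_\eps(\w)^{1/2}|\leqslant\|\m_\eps-\w\|_{L^2(\mu_\eps)}$ for continuous $\w$. We apply \eqref{strong} and Theorem \ref{thm:stray}, and then let $\w\to\m$ in $L^2(\mu)$.

\medskip\noindent
\textbf{Step 1. Lower bound.} We may pass to a sequence along which $\int|\nabla\m_\eps|^2\dd\mu_\eps$ tends to its lower limit $L$, and assume $L<\infty$. Fix $\delta$ and the corresponding $\phi$, and set
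\[
\vv_\eps:=\phi_\eps*(\m_\eps\chi_{\Omega_\eps})\in C_c^\infty(\R^3;\R^3).
\]
For $x\in S$, the support of $\phi_\eps(x-\cdot)$ is a compact subset of $\Omega_\eps$. Hence $\nabla\vv_\eps=\phi_\eps*\nabla\m_\eps$ on $S$. By (S3), $\phi_\eps*\mu\leqslant C_\delta\mu_\eps$. Jensen's inequality now gives, for continuous $\w$,
\begin{equation}\label{jensen}
\int|\nabla\vv_\eps|^2\dd\mu\leqslant C_\delta\int|\nabla\m_\eps|^2\dd\mu_\eps,\qquad\int|\vv_\eps-\phi_\eps*\w|^2\dd\mu\leqslant C_\delta\int|\m_\eps-\w|^2\dd\mu_\eps .
\end{equation}
The second bound, \eqref{strong} and the density of continuous maps show that $\vv_\eps\to\m$ in $L^2(\mu)$. By the first bound, $\nabla\vv_\eps\rightharpoonup Z$ in $L^2(\mu)$ along a subsequence. For any compact $K\subset S$ contained in a $C^1$ surface, \eqref{arch} yields
\[
\int_K|Z|^2\dd\mu\leqslant\liminf_{\eps\to0}\int_{\Omega_\eps}|\nabla\m_\eps|^2\;\phi_\eps*(\mu|_K)\dd x\leqslant(1+2\delta)L .
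\]
By Lemma \ref{lem:piece} we can make $\mu(S\setminus K)$ arbitrarily small while keeping $\phi$ and $Z$ fixed. So \eqref{mazur} gives $\Ez(\m)\leqslant(1+2\delta)L$. Letting $\delta\to0$ and using \eqref{Qcont}, we obtain (i).

\medskip\noindent
\textbf{Step 2. Upper bound.} Let $\w_j$ be given by Proposition \ref{prop:H1}(iii). For fixed $j$ and small $\eps$ we have $\w_j\in H^1(\Omega_\eps;\Sp)$. Moreover, $\w_j\mu_\eps\overset{*}{\rightharpoonup}\w_j\mu$ and
\[
\lim_{\eps\to0}\G_\eps(\w_j)=\int\big(|\nabla\w_j|^2+(\w_j\cdot\n)^2\big)\dd\mu .
\]
The upper limit of the right-hand side as $j\to\infty$ is at most $\F_0(\m)$. Weak-$*$ convergence is metrizable on bounded sets of measures, so a diagonal argument and (i) give (ii).

\medskip\noindent
\textbf{Step 3. Compactness.} Let $\G_\eps(\m_\eps)\leqslant C$. Along a subsequence, $\m_\eps\mu_\eps\overset{*}{\rightharpoonup}\m\mu$ with $|\m|\leqslant1$. We have to show that $|\m|=1$. Fix $\delta$ and define $\vv_\eps$ as in Step 1. By \eqref{jensen} and the compact embedding, a further subsequence of $\vv_\eps$ converges in $L^2(\mu)$ to some $\m^\delta$. For $x\in S$, the Poincar\'e inequality in $B_\eps(x)\subset\Omega_\eps$ gives
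\[
1-|\vv_\eps(x)|^2=\min_{b\in\R^3}\int\phi_\eps(x-y)|\m_\eps(y)-b|^2\dd y\leqslant\frac{C_\delta}\eps\int_{B_\eps(x)}|\nabla\m_\eps|^2 .
\]
By (S3), the $\mu$-integral of the right-hand side is $O(\eps^2)$. Hence $|\m^\delta|=1$. On the other hand, for $\bs\psi\in C_c(\R^3;\R^3)$,
\[
\int\bs\psi\cdot\vv_\eps\dd\mu=\int\bs\psi\cdot\m_\eps\dd(\phi_\eps*\mu)+o(1).
\]
Together with \eqref{TV}, this gives $\|\m^\delta-\m\|_{L^1(\mu)}\leqslant C\delta$. Since $\delta$ is arbitrary, $|\m|=1$, and $\m\in H^1(S;\Sp)$ by (i). The assertions on minimizers follow from (i), (ii) and \eqref{Qcont}.
\end{proof}

\begin{remark}
Let $S$ be a closed $C^2$ surface. For sequences of bounded energy, our convergence is equivalent to weak $H^1$ convergence of the rescaled maps on $S\times(-1,1)$. Convergence of the exchange energies makes it strong. Thus Theorem \ref{thm:rough} contains \cite[Theorem 3]{DMRS}.
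\end{remark}

\section{Micromagnetics of curved shells beyond the leading order}\label{s:exp}

From now on, $S$ is a compact embedded $C^{1,1}$ surface without boundary, and constants depend only on $S$. The normal $\n$ is Lipschitz. Hence the symmetric operator $W:=\nabla_S\n$ on $T_\xi S$ is defined for a.e.\ $\xi$ and is bounded. We denote its eigenvalues by $\kappa_1,\kappa_2$, a measurable orthonormal basis of eigenvectors by $\bs\tau_1,\bs\tau_2$, and the derivatives along them by $\partial_1,\partial_2$. We set $H:=\frac12(\kappa_1+\kappa_2)$ and $G:=\kappa_1\kappa_2$.

For small $\eps$, the map $(\xi,s)\mapsto\xi+s\n(\xi)$ is bi-Lipschitz from $S\times(-\eps,\eps)$ onto $\Omega_\eps$. We use it to identify the two sets, and we regard functions on $S$ as functions on $\Omega_\eps$ which do not depend on $s$. The Jacobian and the gradient are
\begin{equation}\label{coord}
J=(1+s\kappa_1)(1+s\kappa_2)=1+2Hs+Gs^2,\qquad\nabla=\sum_{i=1}^2\frac{\bs\tau_i\,\partial_i}{1+s\kappa_i}+\n\,\partial_s .
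\end{equation}
We take $\eps$ so small that $\frac12\leqslant J\leqslant2$, and we use the norms
\[
\|\vv\|^2:=\fint_{-\eps}^\eps\int_S|\vv|^2\dd\xi\dd s,\qquad\|\vv\|_{H^1}^2:=\|\vv\|^2+\|\nabla_S\vv\|^2+\|\partial_s\vv\|^2 .
\]
For functions of $\xi$ alone, these are the norms of $L^2(S)$ and $H^1(S)$. By \eqref{coord},
\begin{equation}\label{exch}
\int|\nabla\m|^2\dd\mu_\eps=\fint_{-\eps}^\eps\int_S\Big(\sum_{i=1}^2a_i|\partial_i\m|^2+J|\partial_s\m|^2\Big),
\end{equation}
where
\begin{equation}\label{ai}
a_i:=\frac J{(1+s\kappa_i)^2}=1+2(H-\kappa_i)s+(\kappa_i^2-G)s^2+O(|s|^3).
\end{equation}

To $\m\in H^1(S;\R^3)$ we associate its components $\sigma:=\m\cdot\n$ and $\m_\tau:=\m-\sigma\n$, which are of class $H^1$, and the following functions in $L^2(S)$:
\[
\rho:=-\divv_S\m_\tau,\qquad\rho_1:=-\kappa_2\,\bs\tau_1\cdot\partial_1\m_\tau-\kappa_1\,\bs\tau_2\cdot\partial_2\m_\tau,\qquad\jj:=\nabla_S\sigma\times\n .
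\]
The two corrections to $\F_0$ are
\begin{align}
\F_1(\m)&:=\frac1{2\pi}\int_S\int_S\bigg(\frac{\rho(\xi)\rho(\eta)-\jj(\xi)\cdot\jj(\eta)}{|\xi-\eta|}-2\sigma(\xi)\rho(\eta)\frac{(\xi-\eta)\cdot\n(\xi)}{|\xi-\eta|^3}\bigg)\dd\xi\dd\eta,\label{F1}\\
\F_2(\m)&:=\frac13\int_S\Big(\sum_{i=1}^2(\kappa_i^2-G)|\partial_i\m|^2+G\sigma^2+2|\nabla_S\sigma|^2-2\rho^2+2\sigma\rho_1\Big).\label{F2}
\end{align}
Since $S$ is $C^{1,1}$, we have $|(\xi-\eta)\cdot\n(\xi)|\leqslant C|\xi-\eta|^2$. All kernels in \eqref{F1} are therefore $O(|\xi-\eta|^{-1})$, and $\F_1,\F_2$ are bounded quadratic forms on $H^1(S;\R^3)$. We put
\[
\F^\eps:=\F_0+\eps\F_1+\eps^2\F_2 .
\]
All minima below are taken over $\Sp$-valued maps of class $H^1$, and $\mathcal M_0$ denotes the set of minimizers of $\F_0$.

\begin{theorem}\label{thm:exp}
Let $S$ be a closed surface of class $C^{1,1}$. There are a compact set $\mathcal K\subset H^1(S;\Sp)$, a constant $c>0$ and a function $\omega(\eps)\to0$, all depending only on $S$, such that the following holds for small $\eps$.
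\begin{enumerate}[(i)]
\item $\G_\eps(\p)=\F^\eps(\p)+o(\eps^2)$, uniformly for $\p$ in any compact subset of $H^1(S;\R^3)$.
\item For every $\m\in H^1(\Omega_\eps;\Sp)$ there is $\p\in\mathcal K$ such that
\begin{equation}\label{lower}
\G_\eps(\m)\geqslant\F^\eps(\p)+c\,\|\m-\p\|_{H^1}^2-\eps^2\omega(\eps).
\end{equation}
\item $\min\G_\eps=\min\F^\eps+o(\eps^2)$. If $\m_\eps$ minimizes $\G_\eps$, then there is $\p_\eps\in\mathcal K$ with
\[
\|\m_\eps-\p_\eps\|_{H^1}=o(\eps),\qquad\F^\eps(\p_\eps)=\min\F^\eps+o(\eps^2).
\]
\item Every sequence of minimizers $\m_\eps$ with $\eps\to0$ has a subsequence along which $\|\m_\eps-\p_0\|_{H^1}\to0$, where $\p_0$ minimizes $\F_1$ on $\mathcal M_0$. Moreover,
\[
\min\G_\eps=\min\F_0+\eps\min_{\mathcal M_0}\F_1+o(\eps).
\]
\end{enumerate}
\end{theorem}

We need two lemmas. For distinct $\xi,\eta\in S$, let $r:=|\xi-\eta|$ and
\[
\alpha:=\frac{2(\xi-\eta)\cdot\n(\xi)}{r^2},\qquad\beta:=\frac{2(\eta-\xi)\cdot\n(\eta)}{r^2},\qquad\gamma:=\frac{|\n(\xi)-\n(\eta)|^2}{r^2}.
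\]
These three functions are bounded. The distance $R$ between $\xi+s\n(\xi)$ and $\eta+s'\n(\eta)$ satisfies the exact identity
\begin{equation}\label{R}
R^2=r^2(1+s\alpha+s'\beta+ss'\gamma)+(s-s')^2 .
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $k\in C(0,\infty)$ satisfy $|k(y)|\leqslant Cy^{-1}(1+y)^{-2}$, and let $[k]:=2\pi\int_0^\infty k(y)\,y\dd y$. Let $b$ be one of the functions $1,\alpha,\beta$, and let $\bar b$ be $1,H,H$, respectively. Then for $f,g\in L^2(S)$ the integral
\[
\frac1{\eps^2}\int_S\int_Sk(r/\eps)\,b(\xi,\eta)f(\xi)g(\eta)\dd\xi\dd\eta
\]
is bounded in absolute value by $C\|f\|\|g\|$, and it converges to $[k]\int_S\bar bfg$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The majorant of $k$ is decreasing and integrable on $\R^2$. By (S3), $\eps^{-2}\int_S|k(r/\eps)|\dd\eta\leqslant C$ uniformly in $\xi$ and $\eps$, and Schur's test gives the bound. For the limit we may therefore assume that $f$ and $g$ are continuous.

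Let $\xi$ be a point of differentiability of $\n$. Near $\xi$, the surface consists of the points $\eta=\xi+z+\varphi(z)\n(\xi)$, $z\in T_\xi S$, where
\[
\varphi(z)=-\tfrac12Wz\cdot z+o(|z|^2),\qquad\n(\eta)=\n(\xi)+Wz+o(|z|).
\]
Hence both $\alpha$ and $\beta$ equal $Wz\cdot z/|z|^2+o(1)$, and the angular mean of $Wz\cdot z/|z|^2$ is $H(\xi)$. The points $\eta$ outside a fixed neighborhood of $\xi$ contribute $O(\eps)$. Rescaling $z$ by $\eps$ and using dominated convergence, we find that $\eps^{-2}\int_Sk(r/\eps)\,b\,g\dd\eta\to[k]\,\bar b(\xi)g(\xi)$. Dominated convergence in $\xi$ concludes the proof.
\end{proof}

The second lemma is the stability inequality mentioned in the introduction. Its proof relies on the Dirichlet growth technique of Morrey \cite{morrey}.

\begin{lemma}\label{lem:stab}
Consider all functionals on $H^1(S;\Sp)$ of the form
\[
\Phi(\q)=\|\nabla_S\q\|^2+\int_S(T\q-2\bs g)\cdot\q+\mathrm{const},
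\]
where $T$ is a self-adjoint operator on $L^2(S;\R^3)$ with $0\leqslant T\leqslant3$, and $|\bs g|\leqslant1$ a.e. There are a compact set $\mathcal K\subset H^1(S;\Sp)$ and $\theta\in(0,1]$, depending only on $S$, such that every minimizer $\p$ of any such $\Phi$ belongs to $\mathcal K$ and satisfies
\begin{equation}\label{stab}
\Phi(\q)-\Phi(\p)\geqslant\frac\theta2\|\nabla_S(\q-\p)\|^2-\frac12\|\q-\p\|^2\qquad\text{for all }\q\in H^1(S;\Sp).
\end{equation}
\end{lemma}

\begin{proof}
By minimality,
\begin{equation}\label{quasi}
\|\nabla_S\p\|^2\leqslant\|\nabla_S\q\|^2+C\|\q-\p\|\qquad\text{for all }\q\in H^1(S;\Sp).
\end{equation}
Taking $\q$ constant, we see that the set of all minimizers is bounded in $H^1$. If a sequence in this set converges weakly, then \eqref{quasi}, with $\q$ equal to the limit, shows that it converges strongly. So the closure $\mathcal K$ of this set is compact.

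Next we work in a fixed finite atlas of bi-Lipschitz charts. Let $e(t)$ be the Euclidean Dirichlet integral of $\p$ over a coordinate disk $D_t$ with a given center and radius $t\leqslant t_0$. For a.e.\ $t$, the oscillation of $\p$ on $\partial D_t$ is at most $(2\pi te'(t))^{1/2}$. Suppose that this number is at most $\frac12$. Then the harmonic extension $\tilde{\p}$ of $\p|_{\partial D_t}$ satisfies $|\tilde{\p}|\geqslant\frac12$ and $\int_{D_t}|\nabla\tilde{\p}|^2\leqslant te'(t)$. Replacing $\p$ by $\tilde{\p}/|\tilde{\p}|$ in $D_t$ and using \eqref{quasi}, we get
\[
e(t)\leqslant C_1t\,(e'(t)+1).
\]
If instead $2\pi te'(t)>\frac14$, the same inequality holds, for a suitable $C_1$, because $e(t)\leqslant C$. Thus $y(t):=e(t)+t$ satisfies $y\leqslant(C_1+1)ty'$ a.e., and so
\begin{equation}\label{growth}
e(t)\leqslant Ct^{\vartheta},\qquad\vartheta:=(C_1+1)^{-1}.
\end{equation}

Let $\bs F:=T\p-\bs g$, so that $\|\bs F\|\leqslant C$. The Euler--Lagrange equation reads
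\[
-\Delta_S\p+\bs F=\lambda\p,\qquad\lambda:=|\nabla_S\p|^2+\bs F\cdot\p,
\]
with test functions in $H^1\cap L^\infty$. We test it with $\vv:=\q-\p$. Since $2\p\cdot\vv=-|\vv|^2$, we obtain
\begin{equation}\label{second}
\Phi(\q)-\Phi(\p)=\|\nabla_S\vv\|^2+\int_ST\vv\cdot\vv-\int_S\lambda|\vv|^2 .
\end{equation}
By \eqref{growth}, $\int_{D_t}|\lambda|\leqslant Ct^\vartheta$ for all small disks. For $w\in H_0^1(D_t)$ we have $|w(x)|\leqslant C\int_{D_t}|\nabla w(z)|\,|x-z|^{-1}\dd z$ a.e. Hence, by the Cauchy--Schwarz inequality,
\[
|w(x)|^2\leqslant Ct^{\vartheta/2}\int_{D_t}\frac{|\nabla w(z)|^2}{|x-z|^{\vartheta/2}}\dd z .
\]
A dyadic decomposition gives $\int_{D_t}|\lambda(x)|\,|x-z|^{-\vartheta/2}\dd x\leqslant Ct^{\vartheta/2}$ for $z\in D_t$. It follows that $\int|\lambda||w|^2\leqslant Ct^\vartheta\int|\nabla w|^2$. We apply this to $\zeta_i\vv$, where the $\zeta_i$ are finitely many Lipschitz functions supported in disks of a small fixed radius $t$, with $\sum\zeta_i^2=1$. The result is
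\[
\int_S|\lambda||\vv|^2\leqslant\tfrac12\|\nabla_S\vv\|^2+C_0\|\vv\|^2
\]
for some $C_0\geqslant1$. By \eqref{second}, $\Phi(\q)-\Phi(\p)\geqslant\frac12\|\nabla_S\vv\|^2-C_0\|\vv\|^2$. The left-hand side is nonnegative, so the inequality persists when the right-hand side is multiplied by $\theta:=1/(2C_0)$. This is \eqref{stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
In Steps 1--3 we prove (i). There, $\p\in H^1(S;\R^3)$ is fixed and $\sigma,\p_\tau,\rho,\rho_1,\jj$ are the associated quantities.

\medskip\noindent
\textbf{Step 1. Splitting of the stray field energy.} We apply Theorem \ref{thm:var}(iii) with
\[
\M_1:=\sigma\n\chi_{\Omega_\eps},\qquad\M_2:=\p_\tau\chi_{\Omega_\eps}.
\]
Since $\M_1=\sigma\nabla\max\{-\eps,\min\{s,\eps\}\}$, we have $\curl\M_1=\chi_{\Omega_\eps}\nabla\sigma\times\n$ in the sense of distributions. Since $\p_\tau\cdot\nabla s=0$, approximating $\chi_{\Omega_\eps}$ by Lipschitz functions of $s$ gives $\divv\M_2=\chi_{\Omega_\eps}\divv\p_\tau$. In particular, neither distribution has a singular part on $\partial\Omega_\eps$. By \eqref{coord},
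\begin{equation}\label{sources}
J\curl\M_1=\jj+s\jj_1,\qquad-J\divv\M_2=\rho+s\rho_1\qquad\text{in }\Omega_\eps,
\end{equation}
where $\jj_1:=\big((2H-W)\nabla_S\sigma\big)\times\n$. The first term in \eqref{split} is explicit:
\begin{equation}\label{term0}
\frac1{2\eps}\|\M_1\|_2^2=\int_S\sigma^2+\frac{\eps^2}3\int_SG\sigma^2 .
\end{equation}

For the other terms we write $s=\eps t$ and $s'=\eps t'$, and we denote by $\langle\cdot\rangle$ the mean over $(t,t')\in(-1,1)^2$. Expressions which are odd under $(t,t')\mapsto(-t,-t')$ have zero mean. Let
\[
h:=t-t',\qquad y:=r/\eps,\qquad P:=(y^2+h^2)^{1/2},\qquad R_0:=\eps P=\big(r^2+(s-s')^2\big)^{1/2}.
\]
By \eqref{R}, uniformly in all variables,
\begin{equation}\label{Rexp}
R^{-l}=R_0^{-l}\Big(1-\frac l2\,\frac{r^2}{R_0^2}(s\alpha+s'\beta)+O(\eps^2)\Big),\qquad l=1,3 .
\end{equation}
We shall meet the following functions of $y$:
\[
k_1:=\Big\langle\frac1y-\frac1P\Big\rangle,\quad k_2:=\Big\langle\frac1y-\frac{y^2}{P^3}\Big\rangle,\quad k_3:=\Big\langle\frac{th}{P^3}\Big\rangle,\quad k_4:=\Big\langle\frac{thy^2}{P^5}\Big\rangle,\quad k_5:=\Big\langle\frac{|h|}{P^3}\Big\rangle .
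\]
We have $0\leqslant k_2\leqslant3k_1$ and $|k_3|,|k_4|\leqslant k_5$, and both $k_1$ and $k_5$ are at most $C\min\{y^{-1},y^{-3}\}$. So Lemma \ref{lem:kernel} applies to all five. Replacing the factor $t$ by $t'$ changes the sign of $k_3$ and $k_4$. The identities
\[
\int_0^\infty\Big(1-\frac yP\Big)\dd y=|h|,\qquad\int_0^\infty\Big(1-\frac{y^3}{P^3}\Big)\dd y=2|h|,\qquad\int_0^\infty\frac{y\dd y}{P^3}=\frac1{|h|},
\]
together with $\langle|h|\rangle=\frac23$ and $\langle t\sgn h\rangle=\frac13$, give
\begin{equation}\label{masses}
[k_1]=\frac{4\pi}3,\qquad[k_2]=\frac{8\pi}3,\qquad[k_3]=\frac{2\pi}3 .
\end{equation}

\medskip\noindent
\textbf{Step 2. The Coulomb terms.} Let $f,f_1\in L^2(S)$ and $F:=|f|+|f_1|$. Using \eqref{Rexp} and dropping the odd terms, we find
\[
\Big\langle\frac{(f+sf_1)(\xi)\,(f+s'f_1)(\eta)}R\Big\rangle=\Big(\frac1r-\frac{k_1(y)}\eps\Big)f(\xi)f(\eta)+O\Big(\frac{\eps^2}r\Big)F(\xi)F(\eta).
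\]
The kernel $1/r$ defines a bounded operator on $L^2(S)$. Lemma \ref{lem:kernel} and \eqref{masses} therefore yield
\begin{equation}\label{term1}
\frac1{2\eps}\,\mathcal I\Big(\frac{f+sf_1}J\chi_{\Omega_\eps}\Big)=\frac\eps{2\pi}\int_S\int_S\frac{f(\xi)f(\eta)}r-\frac{2\eps^2}3\int_Sf^2+o(\eps^2).
\end{equation}
By \eqref{sources}, this applies to $\divv\M_2$ and to the components of $\curl\M_1$. The bound in Lemma \ref{lem:kernel} also shows that both Coulomb energies are at most $C\eps^2\|\p\|_{H^1}^2$. Hence \eqref{split2} gives
\begin{equation}\label{field}
\|\PP(\p\chi_{\Omega_\eps})-\sigma\n\|_{L^2(\mu_\eps)}\leqslant C\sqrt\eps\,\|\p\|_{H^1}.
\end{equation}

\medskip\noindent
\textbf{Step 3. The mixed term.} The gradient of the Newtonian kernel is locally integrable in $\R^3$. By \eqref{sources} and Fubini's theorem,
\[
\frac1\eps\int_{\R^3}\M_1\cdot\nabla u_{\M_2}=-\frac\eps\pi\int_S\int_S\sigma(\xi)\langle X\rangle\dd\xi\dd\eta,\qquad X:=-J(\xi,s)\,\partial_s\Big(\frac1R\Big)\,(\rho+s'\rho_1)(\eta).
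\]
In the next three displays, $H$ is evaluated at $\xi$, while $\rho$, $\rho_1$ and $F:=|\rho|+|\rho_1|$ are evaluated at $\eta$. From \eqref{R} and \eqref{Rexp},
\[
X=\frac{(s-s')+\frac12r^2\alpha+\frac12r^2s'\gamma}{R_0^3}\,\big(\rho+\ell+O(\eps^2)F\big),
\]
where
\[
\ell:=\Big(2Hs-\frac32\frac{r^2}{R_0^2}(s\alpha+s'\beta)\Big)\rho+s'\rho_1
\]
is odd and of size $O(\eps)F$. In the product of the numerator with $\rho+\ell$, the even terms are $\frac12r^2\alpha\rho$, $(s-s')\ell$ and $\frac12r^2s'\gamma\ell$. The last one is $O(\eps^2r^2)F$. Consequently,
\[
\langle X\rangle=\frac\alpha{2r}\rho+\frac1\eps\Big(-\frac\alpha2k_2+2Hk_3-\frac32(\alpha-\beta)k_4\Big)\rho-\frac{k_3}\eps\rho_1+O(\eps^2)\Big(\frac{k_5}{\eps^2}+\frac1r\Big)F .
\]
We multiply by $\sigma(\xi)$, integrate, and apply Lemma \ref{lem:kernel}. The last term contributes $O(\eps^2)\|\sigma\|\|F\|$. The second term contributes $o(\eps)$, because $\bar\alpha=\bar\beta=H$ and $-\frac12[k_2]+2[k_3]=0$. We are left with
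\begin{equation}\label{term2}
\frac1\eps\int_{\R^3}\M_1\cdot\nabla u_{\M_2}=-\frac\eps\pi\int_S\int_S\sigma(\xi)\rho(\eta)\frac{(\xi-\eta)\cdot\n(\xi)}{r^3}+\frac{2\eps^2}3\int_S\sigma\rho_1+o(\eps^2).
\end{equation}

We insert \eqref{term0}, \eqref{term1} and \eqref{term2} into \eqref{split} divided by $2\eps$, noting that $|\jj|=|\nabla_S\sigma|$. We then add the exchange energy, which by \eqref{exch} and \eqref{ai} equals
\[
\|\nabla_S\p\|^2+\frac{\eps^2}3\int_S\sum_{i=1}^2(\kappa_i^2-G)|\partial_i\p|^2+O(\eps^3)\|\nabla_S\p\|^2 .
\]
This shows that the quadratic forms $\eps^{-2}(\G_\eps-\F^\eps)$ tend to zero pointwise on $H^1(S;\R^3)$. They are uniformly bounded, by the bound in Lemma \ref{lem:kernel}. Hence they tend to zero uniformly on compact sets, which proves (i).

\medskip\noindent
\textbf{Step 4. Lower bound.} Let $\m\in H^1(\Omega_\eps;\Sp)$, and set $\bar{\m}:=\fint_{-\eps}^\eps\m\dd s$ and $\m':=\m-\bar{\m}$. Let $\p$ be a minimizer in $H^1(S;\Sp)$ of
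\[
\Phi(\q):=\|\nabla_S\q\|^2+\Q_\eps(\q)+\|\q-\bar{\m}\|^2 .
\]
Since $0\leqslant\Q_\eps\leqslant2\|\cdot\|^2$ and $|\bar{\m}|\leqslant1$, Lemma \ref{lem:stab} applies. In particular, $\p\in\mathcal K$ and $\|\p\|_{H^1}\leqslant C$. Write $\vv:=\m-\p$ and $N:=\|\vv\|_{H^1}$. As $\m'$ has zero mean in $s$, we have
\begin{equation}\label{poinc}
\|\m'\|\leqslant\eps\|\partial_s\m\|\leqslant\eps N,\qquad\|\bar{\m}-\p\|^2=\|\vv\|^2-\|\m'\|^2 .
\end{equation}
For a.e.\ $s$, the slice $\m^s:=\m(\cdot,s)$ belongs to $H^1(S;\Sp)$. Since $\Q_\eps$ is quadratic, $\fint\Q_\eps(\m^s)\dd s\leqslant\Q_\eps(\bar{\m})+2\|\m'\|^2$. We take $\q=\m^s$ in \eqref{stab}, average over $s$ and use \eqref{poinc}. This gives
\begin{equation}\label{L1}
\|\nabla_S\m\|^2+\Q_\eps(\bar{\m})\geqslant\|\nabla_S\p\|^2+\Q_\eps(\p)+\frac\theta2\|\nabla_S\vv\|^2+\frac12\|\vv\|^2-4\eps^2N^2 .
\end{equation}
It remains to compare the left-hand side with $\G_\eps(\m)$.

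Let $\Q_\eps(\cdot,\cdot)$ be the bilinear form of $\Q_\eps$. By \eqref{poinc}, $|\Q_\eps(\bar{\m}-\p,\m')|\leqslant2\eps N^2$. By \eqref{field},
\[
\Q_\eps(\p,\m')=\int\PP(\p\chi_{\Omega_\eps})\cdot\m'\dd\mu_\eps=\int(\p\cdot\n)\,\n\cdot\m'\dd\mu_\eps+O(\sqrt\eps)\|\m'\| .
\]
The last integral is $O(\eps)\|\m'\|$, because $J=1+O(\eps)$ and $\m'$ has zero mean in $s$. Therefore
\begin{equation}\label{L2}
\Q_\eps(\m)\geqslant\Q_\eps(\bar{\m})+2\Q_\eps(\bar{\m},\m')\geqslant\Q_\eps(\bar{\m})-C\eps N^2-C\eps^{3/2}N .
\end{equation}

For the exchange energy, we introduce
\[
\bs z:=\fint_{-\eps}^\eps s\,\vv\dd s=\fint_{-\eps}^\eps s\,\m'\dd s,\qquad B(\p,\bs z):=4\int_S\sum_{i=1}^2(H-\kappa_i)\,\partial_i\p\cdot\partial_i\bs z .
\]
Inserting $\m=\p+\vv$ into \eqref{exch} and using \eqref{ai}, we get
\begin{multline}\label{L3}
\int|\nabla\m|^2\dd\mu_\eps-\|\nabla_S\m\|^2\geqslant\int|\nabla\p|^2\dd\mu_\eps-\|\nabla_S\p\|^2\\
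+\frac12\|\partial_s\vv\|^2+B(\p,\bs z)-C\eps^2N-C\eps N^2 .
\end{multline}
The curvatures are merely bounded, so we cannot integrate by parts in $B$. We use the compactness of $\mathcal K$ instead. Let
\[
\omega_1(\eps):=\sup\big\{|B(\q,\w)|:\ \q\in\mathcal K,\ \w\in H^1(S;\R^3),\ \|\nabla_S\w\|\leqslant1,\ \|\w\|\leqslant\eps\big\}.
\]
Then $\omega_1(\eps)\to0$. Indeed, along any sequence of competitors with $\eps\to0$, the gradients $\nabla_S\w$ converge weakly to zero in $L^2$, while the gradients $\nabla_S\q$ stay in a compact subset of $L^2$. Since $\|\nabla_S\bs z\|\leqslant\eps N$ and $\|\bs z\|\leqslant\eps^2N$, we have $|B(\p,\bs z)|\leqslant\eps\,\omega_1(\eps)N$.

Adding \eqref{L1}, \eqref{L2} and \eqref{L3}, and using Young's inequality, we conclude that for small $\eps$
\begin{align*}
\G_\eps(\m)&\geqslant\G_\eps(\p)+\Big(\frac\theta2-C\eps\Big)N^2-C\eps\big(\omega_1(\eps)+\sqrt\eps\big)N\\
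&\geqslant\G_\eps(\p)+\frac\theta4N^2-C\eps^2\big(\omega_1(\eps)^2+\eps\big).
\end{align*}
Together with (i) on the compact set $\mathcal K$, this proves (ii).

\medskip\noindent
\textbf{Step 5. Minimizers.} For small $\eps$, the form $\F^\eps+\|\cdot\|^2$ is the square of an equivalent Hilbert norm on $H^1(S;\R^3)$. The term $\|\cdot\|^2$ is constant on the weakly closed set $H^1(S;\Sp)$, so $\F^\eps$ has a minimizer $\q_\eps$ there. The maps $\q_\eps$ are bounded in $H^1$, and $\F_0(\q_\eps)\to\min\F_0$. Hence any sequence of them with $\eps\to0$ has a subsequence which converges weakly to a minimizer of $\F_0$, with convergence of the Dirichlet integrals, and thus strongly. By (i),
\[
\min\G_\eps\leqslant\G_\eps(\q_\eps)=\min\F^\eps+o(\eps^2).
\]
Combining this with \eqref{lower} for $\m=\m_\eps$, we obtain (iii).

Finally, along a subsequence $\p_\eps\to\p_0$ in $H^1$, because $\mathcal K$ is compact. For every $\q\in\mathcal M_0$, part (iii) gives
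\[
\min\G_\eps=\F_0(\p_\eps)+\eps\F_1(\p_\eps)+O(\eps^2)\leqslant\min\F_0+\eps\F_1(\q)+O(\eps^2).
\]
Letting $\eps\to0$ shows that $\p_0\in\mathcal M_0$. Since $\F_0(\p_\eps)\geqslant\min\F_0$ and $\F_1(\p_\eps)\to\F_1(\p_0)$, it also follows that $\F_1(\p_0)\leqslant\F_1(\q)$. Taking $\q=\p_0$, we get $\eps^{-1}(\min\G_\eps-\min\F_0)\to\F_1(\p_0)=\min_{\mathcal M_0}\F_1$. This limit does not depend on the subsequence, and (iv) is proved.
\end{proof}

The first order term does not vanish in general, so the rate $\min\G_\eps-\min\F_0=O(\eps)$ is optimal.

\begin{proposition}
If $S$ is a sphere of sufficiently small radius $L$, then $\min_{\mathcal M_0}\F_1>0$.
\end{proposition}

\begin{proof}
We rescale $S$ to the unit sphere. Then $\F_0$ becomes $\|\nabla_S\m\|^2+L^2\|\m\cdot\n\|^2$, and $\F_1$ changes by a positive factor. Write a minimizer as $\m=\bs e+\w$, with $\bs e$ constant and $\int_S\w=0$. Constant unit vectors do not solve the Euler--Lagrange equation, so $\w\neq0$. Let $Y:=\bs e\cdot\n$ and $A:=\int_SY\,\w\cdot\n$. Since $4\pi|\bs e|^2=4\pi-\|\w\|^2$, comparison with a constant unit vector gives
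\[
\|\nabla_S\w\|^2+L^2\big(2A+\|\w\cdot\n\|^2-\tfrac13\|\w\|^2\big)\leqslant0 .
\]
As $\|\w\|^2\leqslant\frac12\|\nabla_S\w\|^2$, we deduce that $-A\geqslant\|\nabla_S\w\|^2/(4L^2)$ for $L\leqslant1$.

On the unit sphere, $(\xi-\eta)\cdot\n(\xi)=r^2/2$. Hence
\[
\F_1(\m)=2\int_S\big(\rho\,V\rho-\jj\cdot V\jj-\sigma\,V\rho\big),
\]
where $V$ is the operator with kernel $1/(4\pi r)$. It acts on linear functions as multiplication by $\frac13$. For the constant field $\bs e$ we have $\sigma=Y$, $\rho=2Y$ and $\jj=\bs e\times\n$, all of which are linear, and $\|\jj\|^2=2\|Y\|^2$. This gives $\F_1(\bs e)=0$. For the quantities associated with $\w$, integration by parts gives
\[
\int_SY\sigma=A,\qquad\int_SY\rho=\int_S(\bs e-Y\n)\cdot\w=-A,\qquad\int_S(\bs e\times\n)\cdot\jj=\int_S\nabla_SY\cdot\nabla_S\sigma=2A .
\]
Expanding the quadratic form, we arrive at
\[
\F_1(\m)=-6A+\F_1(\w)\geqslant\Big(\frac3{2L^2}-C\Big)\|\nabla_S\w\|^2,
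\]
where $C$ is universal. The right-hand side is positive for small $L$.
\end{proof}

\begin{remark}
Identity \eqref{trace} provides a check on \eqref{F2}. For a constant field we have $\rho=2H\sigma$ and $\rho_1=2G\sigma$, and so
\[
\sum_{i=1}^3\F_2(\bs e_i)=\frac13\int_S\big(G+2(\kappa_1^2+\kappa_2^2)-8H^2+4G\big)=\frac13\int_SG .
\]
This is indeed the coefficient of $\eps^2$ in $|\Omega_\eps|/(2\eps)$.
\end{remark}

\begin{remark}
One should not expect Theorem \ref{thm:exp} to hold in the generality of Theorem \ref{thm:rough}. Already for a flat film with a lateral boundary, the edge charges contribute a term of order $\eps|\ln\eps|$ to the rescaled energy \cite{KS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AB} G.~Anzellotti and S.~Baldo, \emph{Asymptotic development by $\Gamma$-convergence}, Appl. Math. Optim., 27 (1993), pp.~105--123.

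\bibitem{BBS} G.~Bouchitt\'e, G.~Buttazzo, and P.~Seppecher, \emph{Energies with respect to a measure and applications to low dimensional structures}, Calc. Var. Partial Differential Equations, 5 (1997), pp.~37--54.

\bibitem{BF1} G.~Bouchitt\'e and I.~Fragal\`a, \emph{Homogenization of thin structures by two-scale method with respect to measures}, SIAM J. Math. Anal., 32 (2001), pp.~1198--1226.

\bibitem{BF2} G.~Bouchitt\'e and I.~Fragal\`a, \emph{Homogenization of elastic thin structures: a measure-fattening approach}, J. Convex Anal., 9 (2002), pp.~339--362.

\bibitem{BT} A.~Braides and L.~Truskinovsky, \emph{Asymptotic expansions by $\Gamma$-convergence}, Contin. Mech. Thermodyn., 20 (2008), pp.~21--62.

\bibitem{brown} W.~F. Brown, \emph{Micromagnetics}, Interscience, 1963.

\bibitem{carbou} G.~Carbou, \emph{Thin layers in micromagnetism}, Math. Models Methods Appl. Sci., 11 (2001), pp.~1529--1546.

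\bibitem{DKMO} A.~DeSimone, R.~V. Kohn, S.~M\"uller, and F.~Otto, \emph{A reduced theory for thin-film micromagnetics}, Comm. Pure Appl. Math., 55 (2002), pp.~1408--1460.

\bibitem{difratta16} G.~Di~Fratta, \emph{Dimension reduction for the micromagnetic energy functional on curved thin films}, arXiv:1609.08040, 2016.

\bibitem{difratta20} G.~Di~Fratta, \emph{Micromagnetics of curved thin films}, Z. Angew. Math. Phys., 71 (2020), 111.

\bibitem{DMRS} G.~Di~Fratta, C.~B. Muratov, F.~N. Rybakov, and V.~V. Slastikov, \emph{Variational principles of micromagnetics revisited}, SIAM J. Math. Anal., 52 (2020), pp.~3580--3599. Theorem numbers refer to arXiv:1905.04568.

\bibitem{federer} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{GH} A.~Gaudiello and R.~Hadiji, \emph{Junction of ferromagnetic thin films}, Calc. Var. Partial Differential Equations, 39 (2010), pp.~593--619.

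\bibitem{gioia} G.~Gioia and R.~D. James, \emph{Micromagnetics of very thin films}, Proc. R. Soc. Lond. A, 453 (1997), pp.~213--223.

\bibitem{HKL} R.~Hardt, D.~Kinderlehrer, and F.-H. Lin, \emph{Stable defects of minimizers of constrained variational principles}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 5 (1988), pp.~297--322.

\bibitem{hubert} A.~Hubert and R.~Sch\"afer, \emph{Magnetic Domains}, Springer, 1998.

\bibitem{KMN} H.~Kn\"upfer, C.~B. Muratov, and F.~Nolte, \emph{Magnetic domains in thin ferromagnetic films with strong perpendicular anisotropy}, Arch. Ration. Mech. Anal., 232 (2019), pp.~727--761.

\bibitem{KS} R.~V. Kohn and V.~V. Slastikov, \emph{Another thin-film limit of micromagnetics}, Arch. Ration. Mech. Anal., 178 (2005), pp.~227--245.

\bibitem{morrey} C.~B. Morrey, \emph{Multiple Integrals in the Calculus of Variations}, Springer, 1966.

\bibitem{sheka} D.~D. Sheka, O.~V. Pylypovskyi, P.~Landeros, Y.~Gaididei, A.~K\'akay, and D.~Makarov, \emph{Nonlocal chiral symmetry breaking in curvilinear magnetic shells}, Commun. Phys., 3 (2020), 128. See also arXiv:1904.02641.

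\bibitem{streubel} R.~Streubel et al., \emph{Magnetism in curved geometries}, J. Phys. D: Appl. Phys., 49 (2016), 363001.

\end{thebibliography}

\end{document}
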